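\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Local Rigidity and Stability for the Four-Well Problem]{On Sharp Local Rigidity and Stability for the Four-Well Problem of the Cubic-to-Trigonal Phase Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geometrically linear cubic-to-trigonal phase transformation without periodicity or boundary conditions. Every stress-free strain on a cube is a crossing twin, possibly a simple laminate, on the concentric cube of half the side length. The factor $1/2$ is optimal. We also prove that crossing twins are stable in $L^1$ among three-dimensional configurations whose elastic energy plus $\eta$ times the surface energy is small compared with $\eta^{5/6}$. A construction shows that the exponent $5/6$ is optimal.
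\end{abstract}

\maketitle

\section{Introduction}

When a shape-memory alloy is cooled, its austenite phase transforms into several variants of martensite. These form patterns which are dictated by kinematic compatibility \cite{BJ92,B}. Two basic tasks are to list the stress-free patterns and to determine how much energy is needed to leave them. We address both for the cubic-to-trigonal transformation \cite{HS00} in the geometrically linear theory.

For given $d_1,d_2,d_3\in\R$, the four wells form the set
\[
K:=\left\{\begin{pmatrix} d_1&c&b\\ c&d_2&a\\ b&a&d_3\end{pmatrix}:\ a,b,c\in\{\pm1\},\ abc=1\right\}.
\]
With $e(u):=\frac12(\nabla u+(\nabla u)^t)$, a displacement is stress-free in $\Omega\subset\R^3$ if
\begin{align}\label{eq:incl}
e(u)\in K\quad\text{a.e. in }\Omega .
\end{align}
We call $\chi^*:\R^3\to K$ a \emph{crossing twin}, and write $\chi^*\in\CT$, if for some $\{i,j,k\}=\{1,2,3\}$ and measurable $q,g:\R\to\{\pm1\}$
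\begin{align}\label{eq:twin}
\chi^*_{ij}=q(x_i),\qquad \chi^*_{jk}=g(x_j+\Gamma(x_i)),\qquad \chi^*_{ik}=\chi^*_{ij}\chi^*_{jk},\qquad \Gamma(s):=\int_0^sq .
\end{align}
Simple laminates are the cases in which $q$ or $g$ is constant. Each $\chi^*\in\CT$ is a strain: add $2\Gamma(x_i)$ to the $j$-th and $2G(x_j+\Gamma(x_i))$ to the $k$-th component of $(d_1x_1,d_2x_2,d_3x_3)$, where $G'=g$.

R\"uland and Simon \cite[Theorem 1]{RS} proved that every \emph{periodic} strain solving \eqref{eq:incl} is a crossing twin. Their theorem covers neither bounded specimens nor configurations of positive energy.

\subsection{The main results}

Let $Q_r:=(-r,r)^3$. Our first result removes the periodicity assumption.

\begin{thm}\label{thm:rigid}
Let $\Omega\subset\R^3$ be open and let $u\in H^1_{loc}(\Omega;\R^3)$ solve \eqref{eq:incl}.
\begin{itemize}
\item[(i)] If $\bar x+Q_r\subset\Omega$, then $e(u)$ agrees with a crossing twin a.e. in $\bar x+Q_{r/2}$.
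\item[(ii)] If $\Omega=\R^3$, then $e(u)$ is a crossing twin.
\end{itemize}
The factor $1/2$ is optimal: there is a piecewise affine solution in $Q_1$ whose strain depends on all three variables in $Q_\theta$ for every $\theta\in(1/2,1]$.
\end{thm}

Part (ii) contains the theorem of \cite{RS}. To state a quantitative version, for $u\in H^1(Q_1;\R^3)$, $\chi\in BV(Q_1;K)$ and $\eta>0$ we set
\[
E_{el}:=\int_{Q_1}|e(u)-\chi|^2,\qquad E_{surf}:=|D\chi|(Q_1),\qquad E_\eta(u,\chi):=E_{el}+\eta E_{surf},
\]
and $\dist_\theta(\chi,\CT):=\inf_{\chi^*\in\CT}\|\chi-\chi^*\|_{L^1(Q_\theta)}$.

\begin{thm}\label{thm:stable}
For each $\theta\in(0,1/2)$ there is $C=C(\theta)$ such that for all such $u,\chi,\eta$
\begin{align}\label{eq:stable}
\dist_\theta(\chi,\CT)\le C\,E_{el}^{1/6}(1+E_{surf})^{5/6}\le C\,\eta^{-5/6}\big(E_\eta(u,\chi)+\eta\big).
\end{align}
\end{thm}

By the example in Theorem \ref{thm:rigid}, this fails for $\theta>1/2$. The exponent $5/6$ is optimal, too.

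\begin{thm}\label{thm:scaling}
For each $\theta\in(0,1/2)$ there are $\sigma_0,C>0$ such that for $\sigma\in(0,\sigma_0]$ and $0<\eta\le\eta_0(\theta,\sigma)$
\[
C^{-1}\sigma\,\eta^{5/6}\le\inf\{E_\eta(u,\chi):\ \dist_\theta(\chi,\CT)\ge\sigma\}\le C\eta^{5/6}.
\]
\end{thm}

For the cubic-to-tetragonal transformation, Capella and Otto \cite{CO09,CO12} showed that laminates are stable in a strong norm once $E_\eta\ll\eta^{2/3}$. Theorem \ref{thm:scaling} shows that the analogous statement for crossing twins is false, and identifies the scale which replaces $\eta^{2/3}$.

\begin{rmk}
Theorem \ref{thm:scaling} is sharp in $\eta$. We do not determine the optimal dependence on $\sigma$, that is, whether \eqref{eq:stable} holds with a higher power of its right-hand side. Nor do we treat the endpoint $\theta=1/2$ of Theorem \ref{thm:stable}.
\end{rmk}

\subsection{Main ideas}

On each coordinate plane, the in-plane shear strain is almost a function of one variable. We record this variable, for the majority of the planes near the centre of the cube, by an arrow between two coordinates. Each arrow yields a transport equation with an unknown source, which comes from the rotation field. In the absence of periodicity we control the source by comparing nearby planes at two different distances. Finally, the three arrows contain either a cycle of length two, which forces a crossing twin, or a cycle of length three, which forces a single phase.

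The exponent $5/6$ arises as follows. A laminate of period $w$ costs $\eta/w$. A layer of thickness $w$ filled with branched twins costs $w\eta^{2/3}$ and shifts the laminate by $w$. Two orthogonal layers produce shifts which no crossing twin can match, and the costs balance for $w=\eta^{1/6}$.

\subsection{Relation to the literature}

Local rigidity for the linearized cubic-to-tetragonal transformation is due to Dolzmann and M\"uller \cite{DM}. Simon \cite{S} classified the limits of configurations with energy of order $\eta^{2/3}$ in that model. The set $K$ is equivalent to a part of the six-well set of the cubic-to-orthorhombic transformation, which admits convex integration solutions \cite{R16}.

The closest quantitative result is R\"uland's \cite[Theorem 2]{R13}, for strains which are \emph{assumed} to depend only on $x_1,x_2$. With $\mathcal E:=\eta^{-2/3}E_\eta\le1$, it bounds the local $L^1$ distance of $\chi_{12}$ from functions of one variable by $C\mathcal E^{1/2}$. Under periodicity, it also bounds the squared $L^2$ deviation of $\chi_{23}$ from the form \eqref{eq:twin} by $C\eta^{-2/9}\mathcal E^{5/6}$, which is small when $E_\eta\ll\eta^{14/15}$. That paper expresses the expectation that periodicity can be dropped. Theorem \ref{thm:stable} drops both periodicity and two-dimensionality, and lowers $14/15$ to $5/6$.

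Several ingredients below are borrowed. The decomposition into functions of two variables and the transport along zigzag lines come from \cite{R16,RS}. The interpolation between elastic and surface energy follows \cite{CO09,CO12,R13}, and the selection of good lines is in the spirit of \cite{CS}. Lemma \ref{lem:branch} is a version of the branching construction of Kohn and M\"uller \cite{KM}.

\subsection{Outline of the article}

Section \ref{sec:first} contains the planewise dichotomy and the decomposition of the strain. Section \ref{sec:refined} studies the transport equations. Theorems \ref{thm:rigid} and \ref{thm:stable} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:scaling} in Section \ref{sec:optimal}.

\section{First Structure Results: Exploiting the Constant Diagonal}\label{sec:first}

In Sections \ref{sec:first}--\ref{sec:proof} we fix $\theta\in[1/4,1/2)$, and all constants depend only on $\theta$. Let $u\in H^1(Q_1;\R^3)$, let $\chi:Q_1\to K$ be measurable and put $\eps:=E_{el}^{1/2}$. We treat two cases together.
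\begin{itemize}
\item If $\eps=0$, we assume no regularity of $\chi$ and set $m:=\mu:=0$.
\item If $\eps>0$, we assume $\chi\in BV$ and set
\[
S:=1+E_{surf},\qquad m:=(\eps S)^{2/3},\qquad \mu:=(mS)^{1/2},\qquad \ell:=\mu/S=m/\mu .
\]
Thus $\mu=E_{el}^{1/6}(1+E_{surf})^{5/6}$. We assume that $\mu$ is small, since otherwise \eqref{eq:stable} is trivial. In particular $\eps\le m\le\ell\le\mu$.
\end{itemize}

We denote the coordinates by $x,y,z$ and write $I:=(-1,1)$,
\[
(a,b,c):=(\chi_{23},\chi_{13},\chi_{12}),\qquad v:=\tfrac12\big(u-(d_1x,d_2y,d_3z)\big).
\]
Then $\p_xv_1$, $\p_yv_2$, $\p_zv_3$ and
\[
a-\p_zv_2-\p_yv_3,\qquad b-\p_zv_1-\p_xv_3,\qquad c-\p_yv_1-\p_xv_2
\]
have $L^2$ norm at most $\eps$. The setting is invariant under permutations of the coordinates, and we use all lemmas in permuted form as well.

The symbol $\|\cdot\|$ denotes the $L^1$ norm on the line, plane or solid region under consideration, and $O(t)$ denotes a function with $\|\cdot\|\lesssim t$. Two elementary facts will be used without comment. First, a best $L^1$ approximation of a $\{\pm1\}$-valued function by a function of fewer variables can be taken $\{\pm1\}$-valued, namely a median. Second, suppose that a function on a box is $O(t)$-close to one that is independent of a first group of variables, and to one that is independent of a second group. Then, by Fubini's theorem, it is $O(t)$-close to a function independent of both groups.

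Let $\Delta_x(z)$ and $\Delta_y(z)$ be the distances in $L^1(I^2)$ of $c(\cdot,\cdot,z)$ from the functions of $x$ alone and from the functions of $y$ alone, respectively.

\begin{lem}\label{lem:dich}
We have $\int_I\min\{\Delta_x(z),\Delta_y(z)\}\intd z\lesssim m$.
\end{lem}

\begin{proof}
Fix $z$ with $v(\cdot,\cdot,z)\in H^1(I^2)$ and let $\eps(z)$ be the $L^2$ norm of $e(u)-\chi$ on this plane. For $\delta\in(0,1)$ and $x,y\in(-1,1-\delta)$, let $c_\delta(x,y)$ be the mean of $c$ over $(x,x+\delta)\times(y,y+\delta)$. We claim that
\begin{align}\label{eq:plane}
\min\{\Delta_x(z),\Delta_y(z)\}\lesssim\delta+\delta^{-2}\eps(z)^2+\|c-c_\delta\|.
\end{align}

The mean of $\p_yv_1$ over the same square equals the mean of $\delta^{-1}(v_1(s,y+\delta)-v_1(s,y))$ over $s\in(x,x+\delta)$. It differs from the mean over $s\in I$, which we call $\beta(y)$, by at most
\[
r_1(y):=\delta^{-1}\int_I\big(|\p_xv_1(s,y+\delta)|+|\p_xv_1(s,y)|\big)\intd s .
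\]
Defining $\alpha(x)$ and $r_2(x)$ in the same way from $v_2$, we obtain
\[
|c_\delta(x,y)-\alpha(x)-\beta(y)|\le r_1(y)+r_2(x)+\eps(z)/\delta,\qquad \|r_i\|_{L^2}\lesssim\eps(z)/\delta .
\]
We may assume $\eps(z)/\delta\le1/30$. The sets $X:=\{r_2\le1/30\}$ and $Y:=\{r_1\le1/30\}$ cover $I$ up to measure $C(\delta+\delta^{-2}\eps(z)^2)$, and $|c_\delta-\alpha-\beta|\le1/10$ a.e. on $X\times Y$.

Since $|c_\delta|\le1$, the essential oscillations of $\alpha$ on $X$ and of $\beta$ on $Y$ add up to at most $22/10$. By symmetry, let that of $\beta$ be at most $11/10$. Then $|c_\delta(x,y)-c_\delta(x,y')|\le13/10$ for a.e. $x\in X$ and $y,y'\in Y$. As $c\in\{\pm1\}$, it follows that
\[
|c(x,y)-c(x,y')|\le3|c-c_\delta|(x,y)+3|c-c_\delta|(x,y').
\]
Integrating in $x,y,y'$ gives \eqref{eq:plane}.

If $\eps=0$, let $\delta\to0$. Otherwise the integral in $z$ of the right-hand side of \eqref{eq:plane} is at most $C(\delta S+\eps^2/\delta^2)$, and we choose $\delta=m/S$.
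\end{proof}

The dichotomy allows us to decompose the strain with an error of the same order. Subscripts $x,y,z$ on potentials and test functions denote derivatives.

\begin{lem}\label{lem:decomp}
There are $U(y,z)$, $V(x,z)$, $W(x,y)$ in $H^1(I^2)$ such that on $Q_1$
\begin{align}\label{eq:decomp}
a=V_z+W_y+O(m),\qquad b=U_z+W_x+O(m),\qquad c=U_y+V_x+O(m).
\end{align}
\end{lem}

\begin{proof}
Fix $\rho\in C^1_c(I)$ with integral one, and let $A_i$ be integration against $\rho$ in the $i$-th variable. Set $U:=A_1v_1$, $V:=A_2v_2$, $W:=A_3v_3$ and $\Pi:=A_1+A_2-A_1A_2$. Poincar\'e's inequality gives $\|v_1-U\|_{L^2}\lesssim\eps$. An integration by parts then yields
\[
\Pi\p_yv_1=U_y+A_2\p_y(v_1-U)=U_y+O(\eps).
\]
Likewise $\Pi\p_xv_2=V_x+O(\eps)$, so that $\Pi c=U_y+V_x+O(\eps)$. On each plane $z=const$, the operator $1-\Pi=(1-A_1)(1-A_2)$ is bounded in $L^1$ and annihilates the functions of $x$ alone and of $y$ alone. Hence $c=\Pi c+O(m)$ by Lemma \ref{lem:dich}. The other two identities follow by symmetry.
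\end{proof}

\section{A Refined Analysis of the Functions $U$, $V$, $W$}\label{sec:refined}

Put
\[
J:=(-\theta,\theta),\qquad \kappa:=\frac{1-2\theta}{4},\qquad r:=1-\kappa .
\]
We write $z\to x$ if the set
\[
Z:=\{z\in(-\kappa,\kappa):\ \Delta_x(z)\le\Delta_y(z)\}
\]
has measure at least $\kappa$. The other five arrows are defined by permuting the coordinates. For instance, $y\to z$ means that on at least half of the planes $y=const$ with $|y|<\kappa$, the function $b$ is at least as close to the functions of $z$ as to those of $x$. At least one arrow leaves each of $x,y,z$.

The key step is to control $U_z$, which will be the source in the transport equation.

\begin{lem}\label{lem:source}
Assume $z\to x$. There is $Z'\subset Z$ with $|Z'|\ge\kappa/4$ such that for every $z_0\in Z'$ the following holds.
\begin{enumerate}
\item The identities \eqref{eq:decomp} hold on the plane $z=z_0$. On this plane $c=q(x)+O(m)$ for some $q:I\to\{\pm1\}$.
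\item There are $q_0\in\{\pm1\}$, an affine function $L$ and $h\in W^{1,1}(I)$ with
\[
U_z(\cdot,z_0)=L+h+O(m),\qquad \|h\|\lesssim\mu,\qquad \|q-q_0\|\,\|h'\|\lesssim\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\eps=0$, then (1) holds for a.e. $z_0\in Z$, and $U(\cdot,z_0)$ is affine there. The map $z\mapsto U(\cdot,z)$ lies in $H^1(I;L^2(I))$. Modulo affine functions it vanishes a.e. on $Z$, and hence so does its derivative. This gives (2) with $h=0$. From now on let $\eps>0$. We abbreviate $b(z):=b(\cdot,\cdot,z)$, and similarly for $a$ and $c$.

\emph{Step 1: Choice of the planes.}
Let $M(z)$ be the sum of $\min\{\Delta_x(z),\Delta_y(z)\}$ and the norms of the three errors in \eqref{eq:decomp} on the plane at height $z$. Then $\int_IM\lesssim m$. Apply the weak-type maximal inequality to $M$ and to the $z$-marginal of $|D\chi|$. For a large constant $N$, this gives a set $Z_1\subset Z$ with $|Z_1|\ge\kappa/2$ whose points $z_0$ satisfy
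\begin{gather}
M(z_0)\le Nm,\qquad \int_{I\cap(z_0-s,z_0+s)}M\le Nms\quad\text{for all }s>0,\label{eq:good1}\\
\|b(z)-b(z_0)\|+\|c(z)-c(z_0)\|\le NS|z-z_0|\quad\text{for a.e. }z.\label{eq:good2}
\end{gather}
In particular (1) holds, with $\|c(z_0)-q\|=\Delta_x(z_0)$.

Divide $(-\kappa,\kappa)$ into at most $\kappa/(16\ell)+1$ intervals of length at most $32\ell$. Discard those which meet $Z_1$ in measure at most $2\ell$, and let $Z'$ be the remaining part of $Z_1$. Since $\ell$ is small, $|Z'|\ge\kappa/4$. Every $z_0\in Z'$ has a partner $z_1\in Z_1$ with $\ell\le|z_1-z_0|\le32\ell$.

Fix $z_0\in Z'$ and let $T_s(y):=s^{-1}(U(y,z_0+s)-U(y,z_0))$. By \eqref{eq:decomp},
\begin{align}\label{eq:diff}
\begin{split}
b(z)-b(z_0)&=U_z(y,z)-U_z(y,z_0)+O(m+M(z)),\\
a(z)-a(z_0)&=V_z(x,z)-V_z(x,z_0)+O(m+M(z)),
\end{split}
\end{align}
and $U_y(\cdot,z)$ is $O(M(z)+\Delta_x(z))$-close to a constant. Together with \eqref{eq:good1}, this gives
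\begin{align}
\|T_s-U_z(\cdot,z_0)\|&\lesssim m+\frac1s\int_{z_0}^{z_0+s}\|b(z)-b(z_0)\|\intd z,\label{eq:T1}\\
\min_{\beta\in\R}\|T_s'-\beta\|&\lesssim\frac{m+M(z_0+s)+\Delta_x(z_0+s)}{|s|}.\label{eq:T2}
\end{align}

\emph{Step 2: Comparison at distance $\ell$.}
Take $s=z_1-z_0$. The right-hand sides of \eqref{eq:T1} and \eqref{eq:T2} are then bounded by $C(m+S\ell)$ and $Cm/\ell$, respectively. Hence there is an affine function $L$ with
\begin{align}\label{eq:affine}
U_z(\cdot,z_0)=L+O(\mu).
\end{align}

\emph{Step 3: Comparison at a distance adapted to $q$.}
Let $t:=\Delta_y(z_0)$, so that $\Delta_x(z_0)\le t\le4$. In $L^1(I^2)$, $q$ is within $2t$ of a $\{\pm1\}$-valued function of $y$. Thus $\|q-q_0\|\le t$ for some $q_0\in\{\pm1\}$. If $t=0$, we take for $h$ any smooth function which is $O(m)$-close to $U_z(\cdot,z_0)-L$.

Let $t>0$ and $s_0:=t/(8NS)$. For a.e. $z\in(z_0,z_0+s_0)$, \eqref{eq:good2} gives $\Delta_x(z)\le9t/8$ and $\Delta_y(z)\ge7t/8$. Therefore
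\begin{align}\label{eq:type}
\Delta_x(z)\le2M(z).
\end{align}
Consider the $\{\pm1\}$-valued function
\[
p:=b(z)b(z_0)=a(z)a(z_0)\,c(z)\,c(z_0).
\]
Since $p=1-|b(z)-b(z_0)|$, it is $O(m+M(z))$-close to a function of $y$ by \eqref{eq:diff}. For the same reason, $a(z)a(z_0)$ is that close to a function of $x$. So are $c(z)$ and $c(z_0)$, by \eqref{eq:type} and (1), and hence so is $p$. Thus $p$ is $O(m+M(z))$-close to $1$ or to $-1$. By \eqref{eq:good2} we have $\|1-p\|\le1/2$, so the nearer sign is $1$. We conclude that
\begin{align}\label{eq:slab}
\|b(z)-b(z_0)\|\lesssim m+M(z).
\end{align}

Using \eqref{eq:good1}, choose $s\in(s_0/2,s_0)$ such that $M(z_0+s)\lesssim m$ and \eqref{eq:type} holds at $z_0+s$. Set $h:=T_s-L$. Then \eqref{eq:T1}, \eqref{eq:slab} and \eqref{eq:good1} give $U_z(\cdot,z_0)=L+h+O(m)$, and \eqref{eq:affine} gives $\|h\|\lesssim\mu$. By \eqref{eq:T2} there is $\beta\in\R$ with $\|h'-\beta\|\lesssim mS/t=\mu^2/t$. Since $|\beta|\lesssim\|h\|+\|h'-\beta\|$, we obtain $t\|h'\|\lesssim t\mu+\mu^2\lesssim\mu$.
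\end{proof}

We can now integrate along the zigzag lines.

\begin{lem}\label{lem:transport}
Assume $z\to x$. Let $z_0\in Z'$ and $q$ be as in Lemma \ref{lem:source}, and let $\Gamma(x):=\int_0^xq$. There are $\beta\in\R$ and a measurable real-valued function $g$ such that
\[
W_y=g(y+\Gamma(x))-\beta x+O(\mu)\qquad\text{on }R:=\{|x|+|y|<r\}.
\]
\end{lem}

\begin{proof}
On the plane $z=z_0$ we have $b=ac=qa+O(m)$. Lemma \ref{lem:source} therefore gives
\[
W_x-qW_y=q(x)V_z(x,z_0)-L(y)-h(y)+O(m)\qquad\text{on }I^2 .
\]
Let $\beta:=L'$ and $\widetilde W:=W+xL(y)-q_0\int_0^yh$. For a suitable function $k$,
\[
\widetilde W_x-q\widetilde W_y=(q_0q(x)-1)h(y)+k(x)+O(m).
\]
Suppose first that $\eps>0$. On $I\times(-1,1-\ell)\supset R$, the difference quotient $f:=\ell^{-1}(\widetilde W(x,y+\ell)-\widetilde W(x,y))$ satisfies
\[
\|f_x-qf_y\|\lesssim\|q-q_0\|\,\|h'\|+m/\ell\lesssim\mu .
\]
The map $(x,s)\mapsto(x,s-\Gamma(x))$ is bi-Lipschitz and preserves area, and $\frac{d}{dx}f(x,s-\Gamma(x))=f_x-qf_y$. Since $|\Gamma'|=1$, the curve $x\mapsto(x,s-\Gamma(x))$ through a point of $R$ stays in $R$ between that point and the axis $x=0$. Integrating along these curves, we obtain $f=g(y+\Gamma(x))+O(\mu)$ on $R$, where $g:=f(0,\cdot)$.

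On the other hand, $f$ is the mean of $\widetilde W_y=W_y+\beta x-q_0h$ over $(y,y+\ell)$. We have $h=O(\mu)$. Moreover, $W_y=a-V_z+O(m)$ on $Q_1$, and $V_z$ is independent of $y$. Hence the averaging changes $W_y$ by $O(\ell S+m)$. Thus $f=W_y+\beta x+O(\mu)$, which proves the claim.

If $\eps=0$, then $h=0$ and $f$ is a function of $y+\Gamma(x)$ on $R$ for every $\ell\in(0,\kappa)$. We let $\ell\to0$.
\end{proof}

The next two lemmas describe the effect of two consecutive arrows.

\begin{lem}\label{lem:two}
If $z\to x$ and $x\to z$, then on $J^3$ the map $\chi$ is $O(\mu)$-close to a map which is independent of $y$.
\end{lem}

\begin{proof}
Take $g$, $\Gamma$, $\beta$ from Lemma \ref{lem:transport}. Now apply Lemma \ref{lem:source}(1) to the arrow $x\to z$. For $x_0$ in a subset of $(-\kappa,\kappa)$ of measure at least $\kappa/4$, the function $a(x_0,\cdot,\cdot)$ is $O(m)$-close to a function of $z$, and hence $W_y(x_0,\cdot)$ is $O(m)$-close to a constant. Choose such an $x_0$ for which the estimate of Lemma \ref{lem:transport} also holds on the segment $R\cap\{x=x_0\}$.

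Since $|\Gamma(x_0)|\le|x_0|<\kappa$, the function $g$ is $O(\mu)$-close to a constant on $(-r+2\kappa,r-2\kappa)$. This interval contains $(-2\theta,2\theta)$, and therefore all values of $y+\Gamma(x)$ on $J^2\subset R$. So $W_y$ is $O(\mu)$-close to a function of $x$ on $J^2$. By \eqref{eq:decomp}, $a$ is $O(\mu)$-close to a function of $(x,z)$ on $J^3$. Exchanging $x$ and $z$ gives the same for $c$, and thus for $b=ac$.
\end{proof}

\begin{lem}\label{lem:three}
If $y\to z$ and $z\to x$, then on $J^3$ the function $a$ is $O(\mu)$-close to a function of $(x,z)$, and $b$ is $O(\mu)$-close to a function of $(y,z)$.
\end{lem}

\begin{proof}
Fix $z_0\in Z'$ and let $b_0:=b(\cdot,\cdot,z_0)$. By Lemma \ref{lem:source}, on $I^2$
\begin{align}\label{eq:gradW}
W_x=b_0-L(y)+O(\mu),\qquad W_y=q(x)b_0-V_z(x,z_0)+O(\mu).
\end{align}
Apply the same lemma to the arrow $y\to z$. For $y_0$ in a subset of $(-\kappa,\kappa)$ of measure at least $\kappa/4$, it yields an affine function $\widetilde L$ with
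\[
W_x(\cdot,y_0)=const+O(m),\qquad W_y(\cdot,y_0)=\widetilde L+O(\mu).
\]
Choose such a $y_0$ for which \eqref{eq:gradW} also holds on the line $y=y_0$. Then $b_0(\cdot,y_0)=s+O(\mu)$ for some $s\in\{\pm1\}$, and consequently $V_z(\cdot,z_0)=sq-\widetilde L+O(\mu)$. Put
\[
p:=1-sb_0\ge0,\qquad \phi:=s\big[(y-y_0)\widetilde L(x)+(s-L(y_0))x-W\big].
\]
With the constant $\gamma:=s(L'+\widetilde L')$, we obtain
\[
\phi_x=p+\gamma(y-y_0)+O(\mu),\qquad \phi_y=qp+O(\mu),\qquad \phi_x(\cdot,y_0)=O(\mu).
\]

Let $\zeta:=r(1-|x|)-|y-y_0|$. The rhombus $T:=\{\zeta>0\}$ satisfies $J^2\subset T\subset I^2$. On its halves $T_\pm:=T\cap\{\pm(y-y_0)>0\}$ we have $\zeta_y=\mp1$. Integrating the Jacobian $\phi_x\zeta_y-\phi_y\zeta_x$ by parts gives
\[
\int_{T_\pm}(\phi_x\pm\phi_y\zeta_x)=\int_I\phi_x(x,y_0)\zeta(x,y_0)\intd x .
\]
We add these two identities. The terms containing $\gamma$ cancel by symmetry, and $1\pm q\zeta_x\ge1-r=\kappa$. Hence $\kappa\int_Tp\lesssim\mu$. On $J^2$ we therefore have $W_x=s-L(y)+O(\mu)$ and $W_y=\widetilde L(x)+O(\mu)$. The claim now follows from \eqref{eq:decomp}.
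\end{proof}

\section{Proofs of Theorems \ref{thm:rigid} and \ref{thm:stable}}\label{sec:proof}

Both theorems are consequences of the following statement.

\begin{prop}\label{prop:main}
There is $\chi^*\in\CT$ with $\chi=\chi^*+O(\mu)$ on $J^3$.
\end{prop}

\begin{proof}
Choose one arrow leaving each of $x,y,z$. These three arrows form a cycle of length three or contain a cycle of length two.

\emph{Case 1: A cycle of length three.}
After a permutation, $x\to y\to z\to x$. Lemma \ref{lem:three} and its cyclic permutations show that, up to $O(\mu)$ on $J^3$, the function $a$ depends only on $x$, $b$ only on $y$, and $c$ only on $z$. Since $abc=1$, all three are $O(\mu)$-close to constants. So $\chi$ is $O(\mu)$-close to one well.

\emph{Case 2: A cycle of length two.}
After a permutation, $x\to y$, $y\to x$ and $z\to x$. By Lemma \ref{lem:two}, on $J^3$ the map $\chi$ is $O(\mu)$-close to a map $\bar\chi(x,y)$. As $Z'\subset J$ and $|Z'|\ge\kappa/4$, we can choose $z_0\in Z'$ with $\chi(\cdot,\cdot,z_0)=\bar\chi+O(\mu)$ on $J^2$. With $q,\Gamma,g,\beta$ from Lemmas \ref{lem:source} and \ref{lem:transport}, we then have on $J^3$
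\begin{align}\label{eq:almost}
c=q(x)+O(\mu),\qquad a=g(y+\Gamma(x))-\beta x+V_z+O(\mu).
\end{align}

Next we show that $V_z$ is almost affine. Let $\rho\in C^1_c(J)$ have integral one and set $\omega(x):=\int V_z(x,z)\rho(z)\intd z$. Since $a$ is independent of $z$ up to $O(\mu)$, we have $V_z=\omega+O(\mu)$ on $J^2$. Moreover $V_x=q(x)-U_y+O(\mu)$ on $J^3$, so that
\[
\omega'(x)=-\int V_x(x,z)\rho'(z)\intd z=\int U_y(y,z)\rho'(z)\intd z+O(\mu)\qquad\text{on }J^2 .
\]
The last integral does not depend on $x$. Hence $\omega$ is $O(\mu)$-close to an affine function. After adding a constant to $g$, \eqref{eq:almost} becomes
\[
a=g(y+\Gamma(x))+\gamma x+O(\mu)\qquad\text{on }J^3
\]
for some $\gamma\in\R$.

For $|x|,|s|<\theta/2$ the point $(x,s-\Gamma(x))$ lies in $J^2$. Since $a\in\{\pm1\}$, we get
\[
|\gamma|\lesssim\int_{-\theta/2}^{\theta/2}\int_{-\theta/2}^{\theta/2}\dist\big(g(s)+\gamma x,\{\pm1\}\big)\intd x\intd s\lesssim\mu .
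\]
Thus $a=g(y+\Gamma(x))+O(\mu)$. Replacing $g$ by a nearest element of $\{\pm1\}$ at most doubles this error. We extend $q$ and $g$ to $\R$ by $1$. As $b=ac$, the map \eqref{eq:twin} with $(i,j,k)=(1,2,3)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By monotonicity we may assume $\theta\ge1/4$. The first inequality is Proposition \ref{prop:main}. The second follows from $E_{el}\le E_\eta+\eta$ and $\eta(1+E_{surf})\le E_\eta+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The inclusion \eqref{eq:incl} and the class $\CT$ are invariant under translations and dilations, so let $\bar x=0$. Apply Proposition \ref{prop:main} with $\eps=0$ on compactly contained cubes. It shows that $e(u)$ agrees with a crossing twin on each $Q_{s_n}$, where $s_n\uparrow r/2$ in (i) and $s_n\uparrow\infty$ in (ii).

Along a subsequence, the indices $(i,j,k)$ in \eqref{eq:twin} are the same. For $n'>n$, the functions $q_n$ and $q_{n'}$ then agree a.e. on $(-s_n,s_n)$, and so do $\Gamma_n$ and $\Gamma_{n'}$. Therefore $g_n$ and $g_{n'}$ agree a.e. on the image of $Q_{s_n}$ under $x_j+\Gamma_n(x_i)$, which is an open interval. These functions define a single crossing twin on the union of the cubes.

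For the optimality of $1/2$, take
\[
v_1=0,\qquad v_2=x+2(-1-x-z)_+,\qquad v_3=x+y-2(x+y-1)_+ .
\]
The sets $\{x+y>1\}$ and $\{x+z<-1\}$ are disjoint in $Q_1$. On them, $(a,b,c)$ equals $(-1,-1,1)$ and $(-1,1,-1)$, respectively. Elsewhere it equals $(1,1,1)$. So \eqref{eq:incl} holds in $Q_1$. If $\theta>1/2$, both sets meet $Q_\theta$, and the strain depends on all three variables there.
\end{proof}

\section{Proof of Theorem \ref{thm:scaling}}\label{sec:optimal}

We first recall the branching construction of \cite{KM} in the form that we need.

\begin{lem}\label{lem:branch}
Let $w,\lambda>0$, $N\in\N$ and $p:=w/N\le\lambda$. On $B:=(0,w)\times(0,\lambda)$ there are a Lipschitz function $\psi$ and $\xi\in BV(B;\{\pm1\})$ such that $\psi=0$ on $\p B$, $|\nabla\psi|\lesssim1$ and
\[
\int_B|\nabla\psi-(\xi,0)|^2\lesssim\frac{wp^2}{\lambda},\qquad |D\xi|(B)\lesssim\frac{w\lambda}{p}.
\]
\end{lem}

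\begin{proof}
By reflection it suffices to consider $y\le\lambda/2$. Let $y_n:=3^{-n}\lambda/2$ and $p_n:=2^{-n}p$, and let $n_0$ be the first $n\ge0$ with $y_n\le p_n$. Then $p_n\le2y_n$ for $n\le n_0$. For $n<n_0$ and $y\in[y_{n+1},y_n]$ put
\[
\psi(x,y):=\dist\big(x,\ p_n\Z\cup(p_n\Z+\tau_n(y))\big),\qquad \xi:=\psi_x ,
\]
where $\tau_n$ is affine with $\tau_n(y_n)=0$ and $\tau_n(y_{n+1})=p_{n+1}$. For $y\le y_{n_0}$ put $\psi:=(y/y_{n_0})\dist(x,p_{n_0}\Z)$ and $\xi:=1$.

In the $n$-th layer, $n\le n_0$, we have $|\nabla\psi-(\xi,0)|\lesssim p_n/y_n$. The jump set of $\xi$ has length at most $Cwy_n/p_n$ there. It remains to sum the geometric series $\sum wp_n^2/y_n$ and $\sum wy_n/p_n$, whose ratios are $3/4$ and $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
The lower bound follows from \eqref{eq:stable}, because $\eta\ll\sigma\eta^{5/6}$ for small $\eta$. For the upper bound, let $w$ be small with $1/w\in\N$. We construct $(u,\chi)$, independent of $z$, with
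\begin{align}\label{eq:goal}
E_{el}\lesssim w^5,\qquad E_{surf}\lesssim w^{-1},\qquad \dist_\theta(\chi,\CT)\gtrsim1 .
\end{align}
The choice $w\sim\eta^{1/6}$ then completes the proof.

\emph{Step 1: Two crossing layers.}
The strips $\{0<x<w\}$ and $\{0<y<w\}$ in $I^2$ consist of the square $P:=(0,w)^2$ and four arms. Apply Lemma \ref{lem:branch} with $p=w^2$ on the two vertical arms, and extend $\psi$ by zero. With $\varphi(s):=s-\min\{s_+,w\}$, set
\[
v_1:=\varphi(y)+\psi(y,x),\qquad v_2:=\varphi(x)-x+\psi(x,y),\qquad H:=v_1+v_2+x .
\]
Define $(n_1,n_2)$ to be $(1,1)$ outside the strips, $(\xi(x,y),1)$ on the vertical arms and $(1,\xi(y,x))$ on the horizontal arms. On $I^2\setminus P$, the functions
\[
\p_xv_1,\qquad \p_yv_2,\qquad \nabla H-(n_1,n_2),\qquad \p_yv_1+\p_xv_2-n_1n_2
\]
have squared $L^2$ norms at most $Cw^5$. For the last one we used $n_1+n_2-1=n_1n_2$. The jump set of $(n_1,n_2)$ has length at most $C/w$. On $P$ we have $H=\p_xv_1=\p_yv_2=0$ and $\p_yv_1+\p_xv_2=-1$.

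\emph{Step 2: The central square.}
Consider a dyadic grid whose sides are parallel to the diagonals of $P$. Take its maximal squares inside $P$ with side lengths $2^{-k}w\ge w^4$. There are at most $C2^k$ squares of side $2^{-k}w$, and they cover $P$ up to area $Cw^5$. In each of them use Lemma \ref{lem:branch} with $N=\lceil w^{-3/2}\rceil$, rotated and multiplied by $\sqrt2$. Extending by $0$ and $1$, respectively, we obtain a Lipschitz function $\psi_P$ which vanishes outside $P$ and a function $\xi_P:P\to\{\pm1\}$ with
\[
\int_P|\nabla\psi_P-\xi_P(1,-1)|^2\lesssim w^5+w^2N^{-2}\lesssim w^5,\qquad |D\xi_P|(P)\lesssim wN|\log w|\lesssim w^{-1}.
\]

\emph{Step 3: The inner laminate.}
Since $|\nabla H|\lesssim1$, the coarea formula gives $\tau\in(0,w)$ such that $\{H+\tau\in w\Z\}$ has length at most $C/w$. Let $G(s):=\dist(s+\tau,2w\Z)$ and $\gamma:=G'$. Then $\gamma\in\{\pm1\}$ and $\gamma(s+w)=-\gamma(s)$. Set $v_3:=G(H)+\psi_P$ and
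\[
(a,b,c):=\begin{cases}(\gamma(H)n_2,\ \gamma(H)n_1,\ n_1n_2)&\text{outside }P,\\ (-\xi_P,\ \xi_P,\ -1)&\text{in }P.\end{cases}
\]
Then $abc=1$. The corresponding $\chi$ and $u:=(d_1x,d_2y,d_3z)+2v$ satisfy the first two bounds in \eqref{eq:goal}.

\emph{Step 4: The distance from $\CT$.}
Outside the strips we have $c=1$ and $a=b=\gamma(\varphi(x)+\varphi(y))$. Let $\chi^*\in\CT$ and $\Delta:=\|\chi-\chi^*\|_{L^1(Q_\theta)}$. On $\{x,y<0\}$, the function $a$ changes sign under a shift by $w$ in either variable. Hence $\Delta\gtrsim1$ if $\chi^*$ is independent of $x$ or of $y$.

Otherwise, by the symmetry in $x$ and $y$, we may assume $\chi^*_{12}=q(x)$ and $\chi^*_{23}=g(y+\Gamma(x))$. Suppose that $\Delta$ is small. We have $\int_{-\theta}^\theta|q-1|\lesssim\Delta+w$. Choose $x\in(-\theta/4,-\theta/8)$ and $x'\in(\theta/8,\theta/4)$ such that $a=\chi^*_{23}+O(\Delta)$ on the two corresponding vertical segments of $(-\theta,\theta)^2$. Then $d:=\Gamma(x')-\Gamma(x)$ lies in $(\theta/5,\theta/2)$. Since $\chi^*_{23}(x',y)=\chi^*_{23}(x,y+d)$, we obtain
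\begin{align}\label{eq:shift}
\big|\{|y|<\theta/2:\ a(x',y)\,a(x,y+d)=-1\}\big|\lesssim\Delta .
\end{align}

Let $\pi(y):=\gamma(x'+y)\gamma(x+y+d)$, a $w$-periodic function with values $\pm1$. The product in \eqref{eq:shift} equals $\pi(y)$ on $(w-d,0)$ and $-\pi(y)$ on $(w,\theta/2)$. Both intervals have length at least $\theta/5-w$. So the set in \eqref{eq:shift} has measure at least $\theta/20$ for small $w$. Thus $\Delta\gtrsim1$, which is the last bound in \eqref{eq:goal}.
\end{proof}

\end{document}
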